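# Differences of Stirling numbers of the second kind at every prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao, Hong and Zhao determined the 2-adic valuation of $S(N,k)-S(M,k)$ when $M$ and $N$ are multiples of $2^n\ge k$ and $k\ne 2^m-1$. We prove an exact formula that holds for every prime $p$ and for all $M$ outside a set of density $O_p(k^{-1/(p-1)}\log^2k)$. For $p=2$ we also settle the remaining case $k=2^m-1$ of Lengyel's conjecture and determine the exact range of $n$. For odd $p$ we prove explicit analogues of the Zhao–Hong–Zhao formula.

## 1. Introduction

Let $S(N,k)$ be the Stirling number of the second kind. For a prime $p$, write $v=v_p$ for the $p$-adic valuation and $s_p$ for the sum of base-$p$ digits. Throughout,
$$q=p-1,\qquad A=\lfloor (k-1)/p\rfloor,\qquad B=\lfloor k/p\rfloor,\qquad (x)_r=x(x+1)\cdots(x+r-1).$$

### Known results

Let $M$ be a positive multiple of $2^n$. Lengyel [L] proved that
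$$v_2(S(M,k))\ge s_2(k)-1\quad\text{for }1\le k\le 2^{n+1},\qquad\text{with equality for }k\le 2^n. \tag{1}$$
For $3\le k\le 2^n$ and multiples $N>M$ of $2^n$, he conjectured that
$$v_2\big(S(N,k)-S(M,k)\big)=v_2(N-M)+\lambda(k), \tag{2}$$
and his data suggested
$$\lambda(k)=s_2(k)-\lceil\log_2k\rceil+\delta(k).$$
Here $\delta(4)=2$; $\delta(k)=1$ for all other $k$ of the form $2^m$ or $2^m-1$; and $\delta(k)=0$ otherwise. For $M$ in other residue classes he obtained lower bounds.

* J. Zhao, Hong and W. Zhao [ZHZ] obtained (2) for $k\ne2^m-1$. Their statement omits a necessary size condition, as we explain after Theorem 2.
* W. Zhao, J. Zhao and Hong [ZZH] treated $k=2^m-1$ when $N=2M$, and $k=3,7$ in general. They left $k=2^m-1\ge15$ open.
* Davis [D, Theorem 1.6] independently proved the counterpart of (2) for partial Stirling numbers, in the larger range of $n$ used in Theorem 2 below. He also excluded $k=2^m-1$. He determined the valuations of partial Stirling numbers on all residue classes for $k\le36$ and $k=2^m+1,\,2^m+2$. For general $k$ he treated special classes selected by the parity of binomial coefficients.
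* For odd $p$, Adelberg and Lengyel [AL] proved that $v(S(M,k))=\lfloor (s_p(k)-1)/q\rfloor$ when $p^n\mid M$, $k\le p^n$ and $M\equiv k \pmod q$. Periodicity results [Ca] bound the valuations of differences from below, and Miska [Mi] described the qualitative behaviour of $v(S(M,k))$. I know of no exact formula for the differences at odd primes for general $k$.

### New results

The main theorem removes both the restriction $p=2$ and the requirement that $M$ be divisible by a large power of $p$. For $M\ge k>p$ put
$$Z=\{a\in\mathbb Z:\ k/p<a<k,\ a\equiv M \ (\mathrm{mod}\ q)\},$$
$$H(M)=\sum_{a\in Z}\frac1{M-a},\qquad \mu(M)=\max_{a\in Z}v(M-a).$$

**Theorem 1.** Let $p$ be any prime and let $k>p$. There is a finite union $\mathcal E_k$ of residue classes, of density $O_p(k^{-1/(p-1)}\log^2k)$, with the following property. Suppose that $N>M\ge k$, $M\notin\mathcal E_k$, $N\equiv M\pmod q$ and $v(N-M)>2\mu(M)+v(H(M))$. Then
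$$v\big(S(N,k)-S(M,k)\big)=v(N-M)+v(S(M,k))+v(H(M)), \tag{3}$$
provided the right side is less than $M-B$.

The proviso is automatic if $M$ is large in terms of $k$ and $N\le p^{M/2}$.

For $p=2$ we have $v(H(M))=-\mu(M)$, because an interval of positive integers has a unique element of largest 2-adic valuation. The hypothesis then becomes $v_2(N-M)>\mu(M)$, and (3) reads
$$v_2\big(S(N,k)-S(M,k)\big)=v_2(N-M)+v_2(S(M,k))-\max_{k/2<a<k}v_2(M-a).$$
If $2^n\mid M$, $5\le k\le2^n$ and $k\neq 2^m-1$, this formula is exactly (2), by (1). Thus the law proved in [ZHZ] on a set of $M$ of density about $1/k$ holds on a set of density $1-O(k^{-1}\log^2k)$.

Theorem 1 does not list the exceptional classes. The next two theorems treat the class of $0$ explicitly. Call $(k,n)$ *admissible* if $k\le3\cdot2^n$ or $k\in\{2^{n+2}-1,\,2^{n+2}\}$.

**Theorem 2.** Let $p=2$, $k\ge3$ and $n\ge1$. Let $N>M>0$ be multiples of $2^n$, and put
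$$V=v\big(S(N,k)-S(M,k)\big),\qquad d=v(N-M)+\lambda(k),\qquad \theta=M-B+s_2(B)-1.$$

(a) If $(k,n)$ is admissible and $d<\theta$, then $V=d$.

(b) Suppose $k\le2^{n+1}$ and $k\not\equiv2\pmod4$. Then $V>d$ if $d=\theta$, and $V=\theta$ if $d>\theta$.

(c) If $(k,n)$ is not admissible, then $V\neq d$ for infinitely many pairs $(M,N)$ with $d<\theta$.

For $N=a2^n$ and $M=b2^n$ with $a,b,k$ fixed, the hypotheses of (a) hold for all large $n$. Hence Lengyel's formula holds for every $k\geq 3$ once $n$ is large. The new parts are (b), (c), and the case $k=2^m-1$ of (a) left open in [D] and [ZZH]. The other cases of (a) are essentially due to [D] and [ZHZ].

Part (b) shows that the size condition cannot be dropped. For example, $S(8,4)-S(4,4)=1700$ has valuation $2$, while (2) predicts $3$.

For $k=2^m-1$, part (a) and (1) show that (3) fails for all large multiples $M$ of $2^m$, with $N=M+2^m$. So for $p=2$ the density bound in Theorem 1 is optimal up to the factor $\log^2k$.

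For odd $p$, put
$$\Lambda_k=\sum_{\substack{k/p<a<k\\ a\equiv k\ (\mathrm{mod}\ q)}}\frac1a .$$
Let $N>M>0$ be multiples of $p^n$ that are congruent to $k$ modulo $q$. We say that the formula
$$v\big(S(N,k)-S(M,k)\big)=v(N-M)+\Big\lfloor\frac{s_p(k)-1}{p-1}\Big\rfloor+v(\Lambda_k) \tag{4}$$
*holds* if it is true whenever its right side is less than $M-B$.

**Theorem 3.** Let $p$ be odd and $k>p$.

(a) Let $c\equiv k\pmod q$ with $1\le c\le q$, and suppose $cp^m<k<cp^{m+1}$. Let $r$ be the largest integer with $(c+qr)p^m<k$, so that $0\le r<c$. If $\sum_{i=0}^r 1/(c-i)\not\equiv0\pmod p$, then $v(\Lambda_k)=-m$ and (4) holds for $p^n\ge k$.

In particular, if $k\equiv1\pmod{p-1}$ is not a power of $p$ and $k\le p^n$, then (4) holds and reads
$$v\big(S(N,k)-S(M,k)\big)=v(N-M)+\frac{s_p(k)-1}{p-1}-\lfloor\log_pk\rfloor .$$

(b) Put $\gamma=1/(2-\log_p(p-1))<1$. For all but $O_p(X^\gamma)$ integers $k\le X$, formula (4) holds for $p^n\ge k^2$.

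(c) Let $p\ge5$, $k=p^m$ with $m\ge4$, and $p^n\ge k^2$. If $v(N-M)+4-m<M-B$, then
$$v\big(S(N,k)-S(M,k)\big)\ge v(N-M)+4-m.$$
Equality holds exactly when $p$ is not a Wolstenholme prime, that is, when $\sum_{i=1}^{p-1}1/i\not\equiv0\pmod{p^3}$.

The $p$-adic interpolation of $S(N,k)$ in $N$ goes back to Clarke [Cl]. Our main tool is an expansion of the interpolating function around an explicit polynomial whose set of roots is $Z$.

## 2. The expansion

A *disc of level $t$* is a set $D=c+p^t\mathbb Z_p\subseteq \mathbb Z_p$. A function $f$ is *analytic on $D$* if $f(c+p^tY)$ is a power series over $\mathbb Q_p$ whose coefficients tend to $0$. Let $v_D(f)$ be the least valuation of a coefficient. This is a valuation, so it extends to quotients of analytic functions. For analytic $f$ and $x,x'\in D$,
$$v(f(x))\ge v_D(f),\qquad v(f(x')-f(x))\ge v_D(f)+v(x'-x)-t. \tag{5}$$
Also $v_{D'}(f)\ge v_D(f)$ for analytic $f$ and $D'\subseteq D$. The *base discs* are the discs of level $t_0$, where $t_0=0$ for odd $p$ and $t_0=1$ for $p=2$.

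Fix $k>p$ and a class $\rho$ modulo $q$. Let $Z=\{a_1<\dots<a_K\}$ be the set of integers in $(k/p,k)$ that lie in this class. Since $qA<k-B\le q(A+1)$, we have $K\in\{A,A+1\}$. If $\rho\equiv k$, then $Z=\{k-qA,\dots,k-2q,k-q\}$. Put
$$Q_j(x)=\prod_{i\le j}(x-a_i),\qquad P(x)=\frac{Q_K(x)}{q^AA!},\qquad \kappa_j=\begin{cases}j&p\text{ odd},\\ j+\lfloor j/2\rfloor&p=2.\end{cases}$$

**Proposition 4.** There is a function $T$ on $\mathbb Z_p$, analytic on each base disc $D$, such that $T$ and $G=T/P$ have the following properties.

(a) $v(S(N,k)-T(N))\ge N-B$ for all positive integers $N\equiv\rho\pmod q$.

(b) $G=\sum_{j=0}^K g_j/Q_j$, where $g_j$ is analytic on $D$ and $v_D(g_j)\ge\kappa_j$.

(c) For each integer $w\ge1$ there is a quotient $G^*$ of polynomials of degree at most $4w$ with $v_D(G-G^*)\ge w$.

(d) If $p$ is odd, then $v_D(g_j)\ge j+v(a_1\cdots a_j)$. If also $\rho\equiv k$, then $v_D(g_0-1)\ge1$.

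(e) If $p=2$, let $E(t)=(e^{2t}-1)/(2t)\in\mathbb Z_2[[t]]$, and write $E^A=\sum\alpha_it^i$ and $E^B=\sum\beta_lt^l$. Then
$$T(x)=\frac1{A!}\sum_{i,l\ge0}\alpha_i\beta_l\,(B+1)_l\prod_{a=B+l+1}^{k-1+i+l}(x-a).$$

*Proof.* **Grouping the nodes.** Let $\omega_0=0$. For $1\le r\le q$, let $\omega_r\in\mathbb Z_p$ be the $q$-th root of unity congruent to $r$. Let $m_r$ count the integers $j\in[0,k]$ with $j\equiv r\pmod p$. Then $m_0=B+1$, $m_1=A+1$, and $m_r\in\{A,A+1\}$ for $r\ne0$.

As formal series in $1/z$,
$$\prod_{\substack{0\le j\le k\\ j\equiv r\ (p)}}\frac1{z-j}=\sum_{i\ge0}\frac{h_{r,i}}{(z-\omega_r)^{m_r+i}}.$$
Here $h_{r,i}$ is the complete symmetric polynomial of degree $i$ in $c,c+p,\dots,c+(m_r-1)p$, where $c=r-\omega_r\in p\mathbb Z_p$. In particular $v(h_{r,i})\ge i$.

The divided difference of $e^{zt}$ at these nodes can be computed in two ways:
$$\sum_i \frac{h_{r,i}\,t^{m_r-1+i}}{(m_r-1+i)!}=\frac{e^{ct}(e^{pt}-1)^{m_r-1}}{p^{m_r-1}(m_r-1)!}.$$
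Therefore
$$h_{r,i}=(m_r)_i\,\gamma_{r,i},\qquad \sum_i\gamma_{r,i}t^i=e^{ct}\Big(\frac{e^{pt}-1}{pt}\Big)^{m_r-1},\qquad v(\gamma_{r,i})\ge \frac{p-2}{p-1}\,i. \tag{6}$$
The last bound follows from $v((i+1)!)\le i/(p-1)$.

**Taking residues.** The number $S(N,k)$ is the coefficient of $z^{-1}$ in the expansion of $z^N/\prod_{j=0}^k(z-j)$ at infinity. For a multi-index $\mathbf i=(i_0,\dots,i_q)$, put
$$|\mathbf i|=\sum_r i_r,\qquad h_{\mathbf i}=\prod_rh_{r,i_r},\qquad l=i_0,\qquad J+1=\max_{r\ne0}(m_r+i_r).$$
Then $A\le J\le A+|\mathbf i|$. The contribution of $\mathbf i$ to $S(N,k)$ is $h_{\mathbf i}$ times the sum of the finite residues of
$$\frac{z^{N-B-l-1}R(z)}{(z^q-1)^{J+1}},\qquad R(z)=\prod_{r\ne0}(z-\omega_r)^{J+1-m_r-i_r}=\sum_dR_dz^d\in\mathbb Z_p[z].$$

The residue at $0$ lies in $\mathbb Z_p$ and vanishes unless $l\ge N-B$. So the residues at $0$ contribute a convergent series of valuation at least $N-B$.

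The residues of $z^{e-1}(z^q-1)^{-J-1}$ at the $q$-th roots of unity sum to $\binom{e/q-1}{J}$ if $q\mid e$, and to $0$ otherwise. Hence the remaining residues contribute $T_{\mathbf i}(N)$, where
$$T_{\mathbf i}(x)=\frac{h_{\mathbf i}}{q^JJ!}\sum_{\substack{d\\ u=B+l-d\,\equiv\,\rho\ (q)}}R_d\prod_{s=1}^J(x-u-qs). \tag{7}$$
Define $T=\sum_{\mathbf i}T_{\mathbf i}$. The estimates below show that this series converges on each base disc, and (a) follows.

**The shape of $T_{\mathbf i}$.** We have $\deg R=q(J+1)-(k-B)-(|\mathbf i|-l)$. So every $u$ in (7) satisfies
$$u\le B+l,\qquad u+q(J+1)\ge k.$$
Each product in (7) therefore contains the factor $x-a$ for every $a\in Z$ with $a>B+l$.

For an index $r$ attaining the maximum that defines $J$, the factor $(m_r)_{i_r}=J!/(m_r-1)!$ is a multiple of $J!/A!$. Let $j$ be the number of $a\in Z$ with $a\le B+l$, so that $j\le l$. By (6),
$$\frac{T_{\mathbf i}}P=(B+1)_l\Big(\prod_r\gamma_{r,i_r}\Big)\frac{f_{\mathbf i}}{Q_j},\qquad f_{\mathbf i}\in\mathbb Z_p[x],\quad \deg f_{\mathbf i}\le j+|\mathbf i|. \tag{8}$$
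Let $g_j/Q_j$ be the sum of the terms (8) with a given $j$.

**Odd $p$.** By (6) and (8), $v_D(T_{\mathbf i}/P)\ge|\mathbf i|/2$. If $j\ge1$, then $l\ge a_j-B>q(j-1)$. So $\prod_r\gamma_{r,i_r}$ has valuation greater than $(p-2)(j-1)$, and hence at least $j$. Moreover $a_1\cdots a_j$ divides $(B+1)_l$. This proves (b) and the first part of (d).

If $\rho\equiv k$ and $\mathbf i=\mathbf 0$, then $J=A$ and $\deg R<q$. Only the leading coefficient of $R$ occurs in (7), and $T_{\mathbf 0}=P$. This completes (d).

**The prime $2$.** Here $R=1$ and $J=A+i$, where $i=i_1$. Since $A+B=k-1$, formulas (6) and (7) give (e), and
$$\frac{T_{\mathbf i}}P=(-1)^i\alpha_i\,h_{0,l}\,\frac{(k-x)_{i+l}}{(B+1-x)_l}.$$
On a base disc, a product of $r$ factors $x-a$ with consecutive $a$ has $v_D$ equal to $\lfloor r/2\rfloor$ or $\lceil r/2\rceil$. Since $v(h_{0,l})\ge l$, we get $v_D(T_{\mathbf i}/P)\ge\lfloor|\mathbf i|/2\rfloor$. Also $Q_jT_{\mathbf i}/P$ is $\alpha_ih_{0,l}$ times a product of $i+j$ such factors. Its valuation is at least $l+\lfloor j/2\rfloor\ge\kappa_j$, which proves (b).

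**Part (c).** For every $p$, take $G^*=\sum_{|\mathbf i|<2w}T_{\mathbf i}/P$. The degree bound follows from (8), with common denominator $Q_{\min(2w,K)}$. ∎

## 3. Proof of Theorem 1

We show that, at most points, the relative variation of $G$ is smaller than that of $P$. Note that $P'/P=H$.

Implied constants depend only on $p$. We may assume that $k$ is large, since otherwise we can take $\mathcal E_k=\mathbb Z$. Fix $\rho$, and put $\ell=\log k$.

Let $f$ be a nonzero quotient of analytic functions on $D=c+p^t\mathbb Z_p$. Let $\bar f_D\in\mathbb F_p(Y)$ be the reduction of $p^{-v_D(f)}f(c+p^tY)$. Let $d_D(f)$ be the degree of its numerator minus the degree of its denominator. The $p$ subdiscs of level $t+1$ correspond to the points of $\mathbb F_p$.

**Lemma 5.** Let $f$ be a nonzero analytic function on $D$ divided by a polynomial whose roots all lie in $\mathbb Z_p$. Let $D'$ be a subdisc of the next level, and let $r$ be the order of $\bar f_D$ at the corresponding point. Then
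$$v_{D'}(f)\le v_D(f)+r,\qquad d_{D'}(f)\le r.$$

*Proof.* For $f=x-a$ with $a\in\mathbb Z_p$, both statements are equalities. So it suffices to treat analytic $f$. Normalise so that $v_D(f)=0$ and the point is $Y=0$. The coefficient of $Y^r$ is a unit. After the substitution $Y\mapsto pY$ it has valuation $r$, and all later coefficients have larger valuation. ∎

Put $G_L=\sum_{j\le L}g_j/Q_j$, with $G_L=G$ and $Q_L=Q_K$ for $L>K$. Put $\mu_j(x)=\max_{i\le j}v(x-a_i)$, so that $\mu=\mu_K$.

A class modulo $p^e$ contains at most $\lfloor j/p^e\rfloor+1$ of the numbers $a_1,\dots,a_j$. Hence, for a disc $D$ of level $t\ge t_0$,
$$v(Q_j(x))\le v(j!)+\mu_j(x),\qquad v_D(Q_j)\le v(j!)+t,\qquad d_D(Q_j)\le j/p^t+1. \tag{9}$$
Since $\kappa_j\ge v(j!)+\lfloor j/2\rfloor$, it follows that
$$v\big(g_j(x)/Q_j(x)\big)\ge\lfloor j/2\rfloor-\mu_j(x),\qquad v_D(g_j/Q_j)\ge\lfloor j/2\rfloor-t. \tag{10}$$

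**Step 1. On a base disc $D$, both $v_D(G)$ and $d_D(G)$ are at most $O(\ell)$.**

Choose an integer $x_0\in D$ with $x_0\equiv\rho\pmod q$ and $k\le x_0<k+p$. Then $0<S(x_0,k)\le k^{2p}$, so Proposition 4(a) gives $v(T(x_0))=O(\ell)$. Since $K\ge A$, we have $P(x_0)\in\mathbb Z_p$. Thus $v(G(x_0))\le O(\ell)$. Also $\mu(x_0)=O(\ell)$.

Suppose that $v_D(G)\ge L$, where $1\le L\le K$. On a base disc, Proposition 4(b) gives $v_D(g_j/Q_j)\ge \max(j-1,0)$. Hence $v_D(G_L)\ge L$, and the analytic function $Q_LG_L$ satisfies $v_D(Q_LG_L)\ge\kappa_L$.

By (9), $v(G_L(x_0))\ge\lfloor L/2\rfloor-\mu(x_0)$. By (10), the remaining terms of $G(x_0)$ satisfy the same bound. So $L=O(\ell)$. As $K$ is of order $k$, this proves $v_D(G)=O(\ell)$.

Proposition 4(c) with $w=v_D(G)+1$ now gives $d_D(G)\le 4w=O(\ell)$.

**Step 2. On every disc of level $t$ with $t_0\le t\le\log_pk$, we have $v_D(G)\le O(\ell^2)$.**

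Suppose that $v_D(G)\le\Phi_t$ and $d_D(G)\le\Delta_t$ on all discs of level $t$, where $\Phi_t\ge0$. For such a disc, take $L=2(\max(v_D(G),0)+t+1)$. By (10), $G$ and $G_L$ have the same reduction.

Thus $\bar G_D$ is a polynomial of degree $d_D(G)+d_D(Q_L)$ divided by the reduction of $Q_L$. By (9), its order at any point is at most
$$\Delta_{t+1}:=\Delta_t+2(\Phi_t+t+1)p^{-t}+1.$$
By Lemma 5, $\Delta_{t+1}$ and $\Phi_{t+1}:=\Phi_t+\Delta_{t+1}$ are valid bounds at level $t+1$.

By Step 1 we can start with $1\le\Phi_{t_0}=\Delta_{t_0}=O(\ell)$. Then $\Phi_t\le(t+1)\Delta_t$, so
$$\Delta_{t+1}\le\Delta_t\big(1+4(t+1)p^{-t}\big)+1.$$
The product $\prod_t(1+4(t+1)p^{-t})$ converges. Hence $\Delta_t=O(\ell+t)$, and $\Phi_t=O(\ell^2)$ in the stated range.

**Step 3. The exceptional set.**

From now on fix
$$s=\lfloor\log_pK\rfloor,\qquad t=\lfloor s/q\rfloor,\qquad \Phi=\Phi_t,\qquad L=\lceil4(\Phi+2t+1)\rceil=O(\ell^2).$$
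Then $p^{-t}=O(k^{-1/q})$. By (10), $G$ and $G_L$ have the same valuation and the same reduction on every disc of level between $t_0$ and $t$. We remove three sets from $\mathbb Z_p$, each a finite union of discs.

*(i)* The function $W=Q_LG_L$ is analytic, and $d_D(W)\le d_D(G)+L=O(\ell^2)$ on base discs. By Lemma 5, the sum of $d_D(W)$ over all discs of a given level does not increase with the level. Let $X_1$ be the union of the discs of level $t$ on which $d_D(W)>0$ or $d_D(Q_L)>0$. Its measure is $O(\ell^2p^{-t})$.

*(ii)* Let $X_2$ be the set of $x$ with $v(x-a_j)>t+j/8$ for some $j\le K$. Its measure is at most $\sum_jp^{-t-j/8}=O(p^{-t})$.

*(iii)* Since $p^s\le K<p^{s+1}$, a disc $D=c+p^s\mathbb Z_p$ contains between $1$ and $p$ points of $Z$, and they lie in distinct subdiscs. Put $f(Y)=p^{-v_D(P)}P(c+p^sY)\in\mathbb Z_p[Y]$. Its reduction is a constant times a product of between $1$ and $p$ distinct linear factors.

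It follows that the reduction of $f'$ is nonzero of degree at most $p-2$. Indeed, if there are $p$ factors, their product is $Y^p-Y$, whose derivative is $-1$.

Let $X_3$ consist of the points $c+p^sY$, over all such discs, with $v(f'(Y))>s-t$. Since $p^sH=f'/f$, we have
$$v(H(x))\le-t\qquad\text{for }x\notin X_2\cup X_3. \tag{11}$$

For $p=2$ the set $X_3$ is empty. For odd $p$, Weierstrass preparation writes $f'$ as a unit times a monic polynomial of degree at most $p-2$. A point of $X_3$ then satisfies $v(Y-\xi)>(s-t)/(p-2)\ge t$ for some root $\xi$ of that polynomial. So $X_3$ has measure $O(p^{-t})$.

Put $X_\rho=X_1\cup X_2\cup X_3$.

**Step 4. The formula for $T$.**

Let $x\notin X_\rho$ and $x'=x+\varepsilon$, where $\varepsilon\ne0$ and $v(\varepsilon)>2\mu(x)+v(H(x))$. Since $v(H(x))\ge-\mu(x)$, we have $v(\varepsilon)>\mu(x)\ge s\ge t$. So $x$ and $x'$ lie in the same disc $D$ of level $t$, and $v(x'-a)=v(x-a)$ for all $a\in Z$.

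Put $\varphi=v_D(G)\le\Phi$. By (i), $G_L$ is analytic on $D$ with nonzero constant reduction. Applying (5) to $G_L$ minus its constant term gives
$$v(G_L(x))=\varphi,\qquad v(G_L(x')-G_L(x))>\varphi+v(\varepsilon)-t.$$

Now let $j>L$. By (ii), $\mu_j(x)\le t+j/8$. So (10) gives $v(g_j(x)/Q_j(x))>\Phi$. Moreover
$$\frac{g_j(x')}{Q_j(x')}-\frac{g_j(x)}{Q_j(x)}=\frac{g_j(x')-g_j(x)}{Q_j(x')}+\frac{g_j(x)}{Q_j(x')}\Big(1-\prod_{i\le j}\Big(1+\frac{\varepsilon}{x-a_i}\Big)\Big).$$
By (5) and (9), this has valuation at least
$$v(\varepsilon)+\lfloor j/2\rfloor-2(t+j/8)>v(\varepsilon)+\Phi.$$
Therefore $v(G(x))=\varphi$. Together with (11), this gives
$$v\Big(\frac{G(x')}{G(x)}-1\Big)>v(\varepsilon)-t\ge v(\varepsilon)+v(H(x)).$$

On the other hand,
$$\frac{P(x')}{P(x)}=\prod_{a\in Z}\Big(1+\frac\varepsilon{x-a}\Big)=1+\varepsilon H(x)+\cdots$$
is a unit, and the omitted terms have valuation at least $2v(\varepsilon)-2\mu(x)>v(\varepsilon)+v(H(x))$. Multiplying the two ratios, we obtain
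$$v(T(x')-T(x))=v(\varepsilon)+v(T(x))+v(H(x)). \tag{12}$$

**Step 5. Return to $S$.**

Let $\mathcal E_k$ be the set of integers $M$ that lie in $X_\rho$ for $\rho=M\bmod q$. By the Chinese remainder theorem, it is a finite union of residue classes of density $O(\ell^2k^{-1/q})$.

Under the hypotheses of the theorem, $v(N-M)+v(H(M))>0$. So the proviso gives $v(S(M,k))<M-B$, and Proposition 4(a) gives $v(T(M))=v(S(M,k))$. The same proposition shows that $S(N,k)-S(M,k)$ and $T(N)-T(M)$ are congruent modulo $p^{M-B}$. Thus (12) implies (3). ∎

The function $T$ has no zero on the compact set $\mathbb Z_p\setminus X_\rho$, so $v(T)$ is bounded there. With (11), this justifies the remark that the proviso holds for large $M$ and $N\le p^{M/2}$.

## 4. Proof of Theorem 2

Let $p=2$, so that $Z=\{B+1,\dots,k-1\}$. The sum over odd $j$ in
$$S(N,k)=\frac1{k!}\sum_{j=0}^k(-1)^{k-j}\binom kj j^N$$
extends continuously to $N\in\mathbb Z_2$. Let $N\to\infty$ through integers converging 2-adically to a given point. Proposition 4(a) shows that this extension equals $T$. Hence $U(N)=S(N,k)-T(N)$ is the sum over even $j$.

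### The odd part

We claim that, for admissible $(k,n)$,
$$v(T(x')-T(x))=v(x'-x)+\lambda(k)\qquad(x,x'\in2^n\mathbb Z_2). \tag{13}$$

For $k=3$ we have $T(x)=(3^x+3)/6$, and for $k=4$ we have $T(x)=-(3^x+1)/6$. In these cases (13) follows from $v(3^y-1)=v(y)+2$ for even $y$.

Let $k\ge5$. Admissibility persists as $n$ increases, so we may take the least admissible $n\ge1$. Exactly one of the following cases occurs.

| Case | Range of $k$ | $a^*$ |
|---|---|---|
| I | $3\cdot2^{n-1}<k<2^{n+1}-1$ | $2^n$ |
| II | $2^{n+1}<k\le3\cdot2^n$ | $2^{n+1}$ |
| III | $k=2^{n+2}$ | $3\cdot2^n$ |
| IV | $k=2^{n+2}-1$ | $3\cdot2^n$ |

Put $e=v(a^*)$. In each case $\lambda(k)=s_2(k)-1-e$.

Let $Z'=Z\setminus\{B+1\}$ if $k\equiv3\pmod4$, and $Z'=Z$ otherwise. Then $a^*$ is the only multiple of $2^n$ in $Z'$. In Cases I–III it is also the only one in $Z$. If $n\ge2$, then $Z'$ contains an integer of valuation exactly $n-1$: take $3\cdot2^{n-1}$ if $k\le5\cdot2^{n-1}$, and $5\cdot2^{n-1}$ otherwise.

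Define
$$\Pi_l(x)=\prod_{B+l<a<k}(1-x/a),\qquad \Pi^*(x)=\prod_{a\in Z'}(1-x/a).$$
Proposition 4(e) can be rewritten as
$$T(x)=(-1)^A\binom{k-1}AF(x),\qquad F(x)=\sum_{i,l\ge0}(-1)^i\alpha_i\beta_l\,W_{i,l}(x)\,\Pi_l(x).$$
Here $W_{i,l}$ is a product over $k\le a<k+i+l$, whose factor is $a-x$ if $a>B+l$ and $a$ otherwise. By Kummer's theorem, $v\binom{k-1}A=s_2(k)-1$.

Let $s\in\{n,n-1\}$ with $s\ge1$. Substitute $x=2^sy$ and put $f(y)=2^{e-s}F(2^sy)$. The congruences below are coefficientwise in $y$. We show that $f$ has integral coefficients and that
$$f(y)\equiv u(y)\,2^{e-s}\,\Pi^*(2^sy)\pmod2, \tag{14}$$
where $u$ has integral coefficients and $u=1$ if $s=n$.

The polynomial $W_{i,l}(2^sy)$ is divisible by $2^{\lfloor(i+l)/2\rfloor}$. If $i+l=1$, it is congruent to $k$ modulo $2$. Also $\alpha_1=A$ and $\beta_1=B$.

*Cases I–III.* Every $2^{e-s}\Pi_l$ has integral coefficients, so
$$f\equiv2^{e-s}\big((1-Ak)\Pi_0+Bk\,\Pi_1\big)\pmod2.$$
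The numbers $Ak$ and $Bk$ are both odd if $k\equiv3\pmod4$, and both even otherwise. This gives (14) with $u=1$.

*Case IV.* Now $2^{e-s}\Pi_l$ is integral for $l\ge1$. The terms with $l\ge1$ contribute $2^{e-s}\Pi_1=2^{e-s}\Pi^*$ modulo $2$. The terms with $l=0$ contribute
$$2^{e-s}\Pi^*(x)\Big(1-\frac x{2^{n+1}}\Big)w(x),\qquad w(x)=\sum_i(-1)^i\alpha_i(k-x)_i.$$
Here $k\equiv A\equiv-1\pmod4$. So $\alpha_2=A(3A+1)/6$ is odd and $\alpha_3=A^2(A+1)/6$ is even in $\mathbb Z_2$. Since $x=2^sy$ is even, we have modulo $4$
$$1-A(k-x)\equiv-x,\qquad (k-x)_2\equiv(k-x)_3\equiv x,\qquad (k-x)_i\equiv0\quad(i\ge4).$$
Hence $w\equiv(-1+\alpha_2-\alpha_3)x\equiv0\pmod4$. The factor $1-x/2^{n+1}$ equals $1-y/2$ for $s=n$ and $1-y/4$ for $s=n-1$. This proves (14).

For $s=n$, (14) says that $f(y)\equiv y+\text{const}\pmod2$. So $v(f(y')-f(y))=v(y'-y)$, which is (13).

For $s=n-1\geq 1$, the right side of (14) is divisible by $y(y+1)$ modulo $2$. Thus $f(1)\equiv f(0)\pmod 2$, which means
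$$v\big(T(2^{n-1})-T(0)\big)>n-1+\lambda(k).$$
Take $M=2^r$ and $N=2^r+2^{n-1}$, and let $r\to\infty$. Then $S(M,k)\to T(0)$ and $S(N,k)\to T(2^{n-1})$, while $\theta\to\infty$. So $V\ne d$ for all large $r$. These pairs work for every exponent smaller than the least admissible $n$, which proves (c).

### The even part

Return to the exponent $n$ in the statement of the theorem. Expand
$$\prod_{\substack{1\le j\le k\\ j\text{ odd}}}(z-j)^{-1}=\sum_{r\ge0}c_rz^r\in\mathbb Z_2[[z]].$$
Then $c_0$ is odd and $c_1\equiv A+1\pmod2$. The number $U(M)$ is the divided difference of $z^M\sum c_rz^r$ at the nodes $0,2,\dots,2B$. Therefore
$$U(M)=\sum_rc_r2^{M+r-B}S(M+r,B)=\frac{2^{M-1}}{B!}\sum_rc_r\sigma_r(B),$$
where $\sigma_r(b)=2^{r+1-b}\,b!\,S(M+r,b)$. The factor $2^{M-1}/B!$ has valuation $\theta$.

Admissibility gives $B\le2^{n+1}$, so (1) shows that $\sigma_0(b)\in\mathbb Z_2$ for $b\le B$. The Stirling recurrence gives
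$$\sigma_{r+1}(b)=2b\,\sigma_r(b)+b\,\sigma_r(b-1),\qquad \sigma_r(0)=0.$$
So every $\sigma_r(b)$ with $b\le B$ is integral. Since $B(B-1)$ is even, $\sigma_r(B)$ is even for $r\ge2$. Thus $v(U(M))\ge\theta$, and
$$\sum_rc_r\sigma_r(B)\equiv\sigma_0(B)+(A+1)B\,\sigma_0(B-1)\pmod2.$$
The same lower bound applied to $N$ gives $v(U(N))>\theta$. With (13), this proves (a).

Under the hypotheses of (b), $\sigma_0(B)$ is odd by (1), and $(A+1)B=\lceil k/2\rceil\lfloor k/2\rfloor$ is even. Hence $v(U(N)-U(M))=\theta$, and (b) follows from (13). ∎

## 5. Proof of Theorem 3

Let $p$ be odd and $\rho\equiv k\pmod q$, so that $K=A$.

**The valuation of $P(0)$.** Counting multiples of $p^i$ for each $i\geq 1$ gives
$$v(k)+\sum_{a\in Z}v(a)=\sum_{i\ge1}\#\{b\equiv k\ (\mathrm{mod}\ q):\ k/p^{i+1}<b\le k/p^i\}=\Big\lfloor\frac{k-1}q\Big\rfloor-A.$$
Since $v(k!)=v(k)+A+v(A!)$, Legendre's formula yields
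$$v(P(0))=\Big\lfloor\frac{k-1}q\Big\rfloor-v(k!)=\Big\lfloor\frac{s_p(k)-1}q\Big\rfloor. \tag{15}$$

**The difference quotient.** Put
$$\mu=\max_jv(a_j),\qquad \eta=\min_j\,(j-v(a_j)),$$
so that $1-\mu\le\eta\le1$. Let $n>\mu$, and let $x\ne x'$ lie in $p^n\mathbb Z_p$.

The polynomial $\Pi=P/P(0)=\prod_j(1-x/a_j)$ takes unit values on $p^n\mathbb Z_p$. Its linear coefficient is $-\Lambda_k$, and its coefficient of $x^r$ has valuation at least $-r\mu$. Hence
$$v\Big(\frac{\Pi(x')-\Pi(x)}{x'-x}+\Lambda_k\Big)\ge n-2\mu.$$

By Proposition 4(d), there are analytic functions $f_j$ on $\mathbb Z_p$ with integral coefficients such that
$$G=1+pf_0+\sum_{j\ge1}p^jf_j\prod_{i\le j}(1-x/a_i)^{-1}.$$
So $G$ takes unit values on $p^n\mathbb Z_p$, and $v(G(x')-G(x))\ge v(x'-x)+\eta$. Combining these facts,
$$T(x')-T(x)=P(0)\,(x'-x)\,(u\Lambda_k+\xi),\qquad v(u)=0,\quad v(\xi)\ge\min(\eta,\,n-2\mu). \tag{16}$$
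By (15), (16) and Proposition 4(a), formula (4) holds whenever
$$n>\mu\quad\text{and}\quad v(\Lambda_k)<\min(\eta,\,n-2\mu). \tag{17}$$

**Proof of (a).** The multiples of $p^m$ in $Z$ are the numbers $(c+qi)p^m$ with $0\le i\le r$. Also $c+qi\equiv c-i\not\equiv0\pmod p$. So $\mu=m$ and
$$p^m\Lambda_k\equiv\sum_{i=0}^r\frac1{c-i}\pmod p.$$
Thus $v(\Lambda_k)=-\mu$. Since $p^n\ge k$ implies $n>\mu$, condition (17) holds. If $c=1$, then $r=0$ and the sum equals $1$.

**Proof of (b).** If $p^n\ge k^2$, then $n-2\mu\ge1\geq\eta$. So it suffices to bound the number of $k$ with $v(\Lambda_k)\ge\eta$. We adapt the tree argument used for harmonic numbers in [EL] and [Sa].

Fix a class $c$ modulo $q$. For integers $y\ge0$ put
$$\Theta(y)=\sum_{\substack{y/p<a\le y\\ a\equiv c\ (q)}}\frac1a,\qquad \mathcal J=\{y:\ v(\Theta(y))\ge1\}.$$
Separating the multiples of $p$ gives
$$\Theta(y)-p^{-1}\Theta(\lfloor y/p\rfloor)\in\mathbb Z_p. \tag{18}$$
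Hence $y\in\mathcal J$ implies $\lfloor y/p\rfloor\in\mathcal J$.

The difference $\Theta(py+p-1)-\Theta(py)$ is a single term $1/a$ with $p\nmid a$. So at most $p-1$ of the numbers $py,\dots,py+p-1$ lie in $\mathcal J$. By induction, $|\mathcal J\cap[0,p^i)|\le(p-1)^i$.

Let $1\le h\le m$. Among the integers $k<p^m$ in the class $c$, discard the following.

* Those with $p^h\mid k$. There are at most $p^{m-h}$ of them.
* Those with $\eta\le-h$. For such $k$ we have $p^{h+j}\mid a_j$ for some $j$. The pair $(j,a_j)$ determines $a_1=k-qA\in[A+1,A+p]$, which leaves at most $p$ choices for $k$. So there are $O(p^{m-h})$ of them.
* Those with $\lfloor k/p^h\rfloor\in\mathcal J$. There are at most $p^h(p-1)^{m-h}$ of them.

For each remaining $k$, applying (18) $h$ times gives $v(\Theta(k))\le-h$. Since $\Lambda_k=\Theta(k)-1/k$ and $v(k)<h$, we get $v(\Lambda_k)\le-h<\eta$.

Choose $m-h=\lfloor\gamma m\rfloor$. Then all three counts are $O(p^{\gamma m})$. Summing over the classes $c$ proves (b).

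**Proof of (c).** For $k=p^m$ we have $a_j=p^{m-1}+qj$ with $1\le j<p^{m-1}$. So $v(a_j)=v(j)$ and $\eta=1$. In (16) we therefore have $v(\xi)\ge1>4-m$.

Sorting the terms of $\Lambda_k$ by valuation gives
$$p^{m-2}\Lambda_k=\sum_{i=1}^{m-1}p^{i-1}\Sigma_i,\qquad \Sigma_i=\sum_{\substack{p^i<b<p^{i+1}\\ p\nmid b,\ b\equiv1\ (q)}}\frac1b.$$
Pairing $b$ with $p^i(p+1)-b$ shows that $v(\Sigma_i)\ge i$. Hence $p^{m-2}\Lambda_k\equiv\Sigma_1\pmod{p^3}$.

Put $w_r=\sum_{b=1}^{p-1}b^{-r}$. For $p\ge5$ we have $w_2\equiv w_3\equiv0\pmod p$. Pairing $b$ with $p-b$ gives $2w_1\equiv-pw_2\pmod{p^3}$, and in particular $p^2\mid w_1$. Therefore
$$\Sigma_1=\sum_{b=1}^{p-1}\frac1{qb+p}\equiv\frac{w_1}q-\frac{pw_2}{q^2}\equiv-w_1-pw_2\equiv w_1\pmod{p^3}.$$
So $v(\Lambda_k)\ge4-m$, with equality exactly when $p^3\nmid w_1$. By (15), $v(P(0))=0$. Now (16) and Proposition 4(a) give (c). ∎
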